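# A Classification of Hirota-Integrable Supersymmetric Bilinear Systems of KdV, mKdV and Sine-Gordon Type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the supersymmetric bilinear systems $\mathcal S^\mu B(\mathcal D)\,G\cdot F=0$, $\mathcal SA(\mathcal D)(F\cdot F+G\cdot G)=0$, $\mu\in\{0,1\}$, which have unconstrained $N$-super-soliton solutions for all $N$. The degrees and the number of independent variables are arbitrary. We only assume that the branch of the dispersion relation carrying the solitons is not a hyperplane. This class contains the KdV-type equations of Delisle and Jaouadi, as well as systems of the mKdV and sine-Gordon types, which they left open. The three-soliton condition reduces to one identity, which we solve completely. It does not imply integrability, but the four-soliton condition does. Exactly three families survive, and we give their $N$-super-soliton solutions as Pfaffians. We also show that systems of complex type with bosonic $\tau$-functions have no unconstrained two-super-soliton solution.

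## I. Introduction

Solitons are localized waves which keep their shape after collisions, and Hirota's direct method [2] constructs them as finite sums of exponentials. A bilinear system is called Hirota integrable when any number of its one-soliton solutions can be combined in this way. Hietarinta [3] searched in low degree for such systems of KdV, mKdV, sine-Gordon and complex type.

For the classical KdV type, Shi has recently obtained results with no bound on the degree. He classified the equations passing the three-soliton test on even quadrics and on polynomial graphs [4, 5]. He proved that three solitons imply $N$ solitons for irreducible symbols [6]. He also proved the conjecture of Gürses and Pekcan that $\mathcal D_x(\mathcal D_x^3+\mathcal D_t)^{2n+1}$ fails the four-soliton test for $n\ge1$ [4].

The bilinear formalism was extended to supersymmetric (SUSY) equations by McArthur and Yung [7] and by Carstea [8]. The multi-soliton solutions of [8, 9] require linear relations between the fermionic parameters. These relations were removed for the SUSY KdV equation in [10] and for the SUSY mKdV equation in [11].

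The closest work to ours is that of Delisle and Jaouadi [1]. They showed that $\mathcal S\mathcal P(\mathcal D)\tau\cdot\tau=0$ has unconstrained three-super-soliton solutions when eight conditions hold, and they tested these conditions on particular polynomials. They did not determine all solutions of the conditions, nor treat more than three solitons. They also asked for a classification of the mKdV, sine-Gordon and complex types.

We study the systems

$$\mathcal S^\mu B(\mathcal D)\,G\cdot F=0,\qquad \mu\in\{0,1\},\tag{1a}$$

$$\mathcal SA(\mathcal D)\,(F\cdot F+G\cdot G)=0,\tag{1b}$$

and obtain three results. First, we determine all systems with three-super-soliton solutions (Proposition 1). Second, we prove that four-super-soliton solutions exist if and only if $N$-super-soliton solutions exist for all $N$ (Theorem 1). This happens exactly in the following cases, where $Y,T$ are any two independent linear forms and $U=-(Y^3+4T)/3$.

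| Family | $B$, up to a constant | $A$ is a nonzero linear combination of |
|---|---|---|
| (I) | $Y^3+T$ | $Y^3+T$ |
| (II) | $Y^3+T$ | $Y,\quad Y^3+U,\quad Y^2U,\quad Y^4U+YU^2,\quad Y^6U+3Y^3U^2+U^3$ |
| (III) | $YT-1$ | $Y,\quad YT^2-2T,\quad YT^4-4T^3$ |

Third, we rule out the complex type with bosonic $\tau$-functions (Proposition 2).

Several of our tools have earlier sources. Pfaffian solutions come from the Moutard transformation [12], and were found for the SUSY KdV and sine-Gordon equations by Liu and Mañas [13]. Counting the odd exponents of alternants is used for classical equations in [4]. The divisibility argument of Section V B is Hirota's [2]. The unique-sum property in Section IV A is the symmetric Sidon property of curves studied in [14]. All proofs below are by hand.

Section II defines the problem. Section III constructs the $\tau$-functions and derives the three-soliton condition. Section IV solves that condition and reduces the higher ones to a parity count. Section V gives the classification, and Section VI concludes.

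## II. Bilinear systems

Let $\mathbf x=(x,x_2,\dots,x_d)$ be even variables, let $\theta$ be odd, and put $D=\partial_\theta+\theta\partial_x$, so that $D^2=\partial_x$. For even superfields we write $\mathcal S^0f\cdot h=fh$ and $\mathcal Sf\cdot h=(Df)h-f\,Dh$. If $f$ and $h$ depend on $\mathbf x$ only through factors $e^{p\cdot\mathbf x}$ and $e^{q\cdot\mathbf x}$, the Hirota derivatives act by

$$\mathcal S^\mu P(\mathcal D)f\cdot h=P(p-q)\,\mathcal S^\mu f\cdot h .$$

In (1), $F$ and $G$ are even superfields, $A\neq0$ is an odd polynomial on $\mathbb C^d$, and $B\ne0$ is any polynomial. Odd $B$ gives the mKdV type and even $B$ the sine-Gordon type. The sign in front of $G\cdot G$ can be reversed by $G\to iG$.

We fix an irreducible component $V$ of $\{B=0\}$ and assume that it is *curved*, that is, not an affine hyperplane. Such a component exists unless $B$ is a product of factors of degree one. For $p_i\in V$, with $x$-component $\kappa_i$, put

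$$g_i=e^{p_i\cdot\mathbf x+\varphi_i+\theta\xi_i},$$

where the $\xi_i$ are independent Grassmann generators. An *$N$-super-soliton solution* is a pair

$$F=\sum_{|I|\text{ even}}\tau_I,\qquad G=\sum_{|I|\text{ odd}}\tau_I,\qquad \tau_I=\phi_I(\theta)\prod_{i\in I}g_i,\qquad I\subset\{1,\dots,N\},\tag{2}$$

which solves (1) for all phases $\varphi_i$. Here $\phi_I=1$ for $|I|\le1$, and the other $\phi_I$ are arbitrary even Grassmann-valued functions of $\theta$.

We say that the system has property $(S_N)$ if such a solution exists for generic $(p_1,\dots,p_N)\in V^N$, meaning on a dense Zariski open set. Letting $e^{\varphi_N}\to0$ shows that $(S_N)$ implies $(S_{N-1})$.

The KdV-type equation $\mathcal S\mathcal P(\mathcal D)\tau\cdot\tau=0$ is the case $\mu=1$, $A=B=\mathcal P$. Indeed, with $\tau=F+G$, its terms of odd and even degree in the $e^{\varphi_i}$ give (1a) and (1b). Property $(S_3)$ is then the strong Hirota integrability of [1], on the component $V$.

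We use curvature through two facts.

* For any irreducible hypersurface $W$ and any $\lambda\neq0$, the set $W+\lambda V$ is Zariski dense in $\mathbb C^d$, because the tangent hyperplanes at generic points of $W$ and $V$ differ. In particular $A(p_i\pm p_j)\neq0$ generically.
* The $x$-component is not constant on $V$, so the $\kappa_i$ may be treated as independent variables.

## III. Soliton solution

### A. One- and two-soliton solutions

Put $\chi_i=\xi_i+\theta\kappa_i$. Then $Dg_i=\chi_ig_i$ and $D\chi_i=\kappa_i$. The pair $F=1$, $G=g_1$ solves (1), since $B(p_1)=0$ and $A(0)=0$. Define

$$s_{ij}=\mathcal Sg_i\cdot g_j=(\chi_i-\chi_j)g_ig_j,\qquad
\omega_{ij}=\frac{Ds_{ij}}{\kappa_i+\kappa_j}=\frac{\kappa_i-\kappa_j-2\chi_i\chi_j}{\kappa_i+\kappa_j}\,g_ig_j .\tag{3}$$

Then $D\omega_{ij}=s_{ij}$, and the coefficient of $e^{\varphi_i+\varphi_j}$ in (1b) gives

$$\tau_{ij}=c_{ij}\,\omega_{ij},\qquad c_{ij}=-\frac{A(p_i-p_j)}{A(p_i+p_j)}=-c_{ji}.$$

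This is the dressed interaction term of [1, 10].

### B. The $N$-soliton $\tau$-functions

To avoid signs, adjoin an odd constant $\zeta$ and write $f'=\zeta Df$. This is an ordinary derivation of the commutative algebra of even superfields. Let $e_1,\dots,e_N$ generate an exterior algebra over it, and let $e_I$ be the increasing product of the $e_i$, $i\in I$. Set

$$g=\sum_ig_ie_i,\qquad \omega=\sum_{i<j}\omega_{ij}e_ie_j,\qquad (1+g)e^{\omega}=\sum_I\Omega_Ie_I .\tag{4}$$

Thus $\Omega_I$ is the Pfaffian of $(\omega_{ij})_{i,j\in I}$, bordered by the $g_i$ when $|I|$ is odd. By Schur's Pfaffian identity [15], $\Omega_I/\prod_{i\in I}g_i$ equals $\prod_{i<j}(\kappa_i-\kappa_j)/(\kappa_i+\kappa_j)$ plus nilpotent terms. Hence $\Omega_I$ is generically invertible.

The relations $D\omega_{ij}=s_{ij}$ read $\omega'=g'g$. We call any pair of a one-form and a two-form with this property *admissible*.

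Write $g=g_1e_1+\hat g$ and $\omega=g_1e_1\tilde g+\hat\omega$, where $\hat g,\tilde g,\hat\omega$ do not contain $e_1$. The part of (4) containing $e_1$ is

$$g_1e_1(1+\tilde g)e^{\tilde\omega},\qquad \tilde\omega=\hat\omega+\tilde g\hat g .$$

Admissibility gives $\hat\omega'=\hat g'\hat g$ and $\tilde g'+\hat g'=(g_1'/g_1)(\hat g-\tilde g)$. Therefore

$$\tilde\omega'-\tilde g'\tilde g=(\hat g'+\tilde g')(\hat g-\tilde g)=0 .$$

Iterating this step proves the following statement.

**Lemma 1.** *Let $M=\{1,\dots,m\}$. The ratios $\Omega_{M\cup I}/\Omega_M$, $I\subset\{m+1,\dots,N\}$, are the coefficients (4) of another admissible pair. In particular, $\mathcal S\,\Omega_{Mij}\cdot\Omega_M=\mathcal S\,\Omega_{Mi}\cdot\Omega_{Mj}$ for $m<i<j$.*

Write $\varphi_M=\sum_{i\in M}\varphi_i$, and similarly $p_M$. The coefficient of $e^{2\varphi_M+\varphi_i+\varphi_j}$ in (1b) gives

$$A(p_i+p_j)\,\mathcal S\tau_{Mij}\cdot\tau_M+A(p_i-p_j)\,\mathcal S\tau_{Mi}\cdot\tau_{Mj}=0 .\tag{5}$$

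When $\tau_M$ is invertible, this determines $\tau_{Mij}$. Indeed, $\mathcal S\tau_{Mij}\cdot\tau_M=\tau_M^2D(\tau_{Mij}/\tau_M)$, and $D^2$ multiplies this ratio by $\kappa_i+\kappa_j\neq0$. By Lemma 1 and induction, the unique solution of all the equations (5) is

$$\tau_I=c_I\Omega_I,\qquad c_I=\prod_{i<j,\ i,j\in I}c_{ij}.\tag{6}$$

Both factors are alternating, so (6) does not depend on the labelling of the solitons. The fermionic dressing is thus forced by the equations.

### C. Three-soliton solution

We have $\Omega_{123}=\sum_{\rm cyc}g_1\omega_{23}$ and $\sum_{\rm cyc}g_1s_{23}=0$. Hence $\mathcal S^\mu\Omega_{123}\cdot1=\sum_{\rm cyc}\mathcal S^\mu g_1\cdot\omega_{23}$ for both values of $\mu$. The coefficient of $e^{\varphi_1+\varphi_2+\varphi_3}$ in (1a) is therefore

$$\sum_{\rm cyc}c_{23}\big[c_{12}c_{13}B(p_1+p_2+p_3)+B(p_1-p_2-p_3)\big]\,\mathcal S^\mu g_1\cdot\omega_{23}.\tag{7}$$

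The three superfields $\mathcal S^\mu g_1\cdot\omega_{23}$, $\mathcal S^\mu g_2\cdot\omega_{31}$, $\mathcal S^\mu g_3\cdot\omega_{12}$ are generically independent over $\mathbb C$. To see this, divide by $g_1g_2g_3$. We get polynomials in the $\chi_i$ with coefficients rational in the $\kappa_i$, so it suffices to test $\kappa_1=\kappa_2=\kappa_3=1$. There we find the cyclic images of $-\chi_2\chi_3$ if $\mu=0$, and of $\chi_3-\chi_2-\chi_1\chi_2\chi_3$ if $\mu=1$. Both triples are independent.

Consequently (7) vanishes if and only if, for all $p,q,r\in V$,

$$B(p+q+r)A(p-q)A(p-r)+B(p-q-r)A(p+q)A(p+r)=0 .\tag{8}$$

In the KdV case, the eight conditions of [1] are the Grassmann components of (7). They are thus equivalent to the single identity (8).

## IV. Hirota integrability conditions

### A. Solution of the three-soliton condition

Assume (8). The set $K=\{v:V+v=V\}$ is an algebraic subgroup of $\mathbb C^d$, hence a linear subspace. Since $V$ is curved, $\dim K\le d-2$.

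*Step 1: reduction to a symmetric plane curve.* Let $W$ be any component of $\{B=0\}$, and let

$$\mathcal Z=\{(p,q,r)\in V^3:\ p+q+r\in W\}.$$

All components of $\mathcal Z$ have codimension one in $V^3$. Call a component *dominant* if its image under $(p,q,r)\mapsto(p,p+q+r)$ is dense in $V\times W$. Dominant components exist, because $W-V$ is dense and $V+V$ contains a dense open set.

On a dominant component $B(p-q-r)$ is not identically zero, because $2V-W$ is dense. By (8), one of $A(p+q)$ and $A(p+r)$ vanishes on it, say the first. By dimension, the component is then $E\times V$, where $E\subset V^2$ has dimension $2d-3$ and projects densely onto the first factor.

For $(p,q)\in E$ we get $V+p+q=W$. So $W=V+z$ for some $z$, and

$$p+q\in z+K\quad\text{on }E.\tag{9}$$

Since $p$ fills a dense subset of $V$, (9) gives $z-V=V$. It also gives $2d-3\le(d-1)+\dim K$, so $\dim K=d-2$.

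The relation $z-V=V$ determines $z$ modulo $K$. Hence all components $W$ coincide, so $W=V$ and $z\in K$. Thus $B$ is a constant times a power of one irreducible polynomial. Moreover, $V$ is the preimage of an irreducible curve $\Gamma=-\Gamma$ in the plane $\mathbb C^d/K$, and $\Gamma$ is not a line.

*Step 2: uniqueness of sums.* Let $(p,w)\in V^2$ be generic. Every $(p,q,r)\in V^3$ with $q+r=w-p$ lies on a dominant component. By (9), $q\equiv-p$ or $r\equiv-p$ modulo $K$. Hence a generic point of the plane is a sum of two points of $\Gamma$ in exactly one way, up to order.

*Step 3: the curve.* Let $u\mapsto\pi(u)$ be the normalization of $\Gamma$, let $\iota$ be the involution lifting $-1$, and put $\Sigma(u,v)=\pi(u)+\pi(v)$.

A fibre of $\Sigma$ over $\delta\ne0$ is finite. Otherwise $\delta-\Gamma=\Gamma$, so $\Gamma+\delta=\Gamma$ and $\Gamma$ would be a line. The fibre over $0$ consists of the graph of $\iota$ and finitely many other points.

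Therefore $\Sigma$ is a finite map near any point $(u,v)$ with $v\ne u,\iota u$. By Step 2 its local degree there is one, so its Jacobian does not vanish:

$$\det\big(\dot\pi(u),\dot\pi(v)\big)\ne0\qquad\text{for }v\neq u,\iota u .$$

Thus $\dot\pi$ never vanishes, and each tangent direction occurs at most twice.

Let $\Gamma$ have degree $n\ge2$, geometric genus $\mathrm g$, and $s\ge1$ places at infinity. For a generic linear form $\ell$, consider the differential of $\ell\circ\pi$ on the compact normalization. It has at most two zeros, which are simple, and its poles have total order $n+s$. Hence $2\mathrm g-2\le2-n-s$, which leaves two cases.

* If $n=2$, then $\Gamma$ is an irreducible conic centred at $0$.
* If $n=3$, then $s=1$ and $\mathrm g=0$, so $\pi$ is a cubic polynomial map of the affine line. We may choose the parameter $y$ so that $\iota y=-y$. Then $\pi(y)=yv_1+y^3v_2$ with $v_1,v_2$ independent.

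So there are independent linear forms $Y,T$ such that $B=\mathrm{const}\cdot B_0^k$, where

$$B_0=Y^3+T,\quad \pi(y)=(y,-y^3),\qquad\text{or}\qquad B_0=YT-1,\quad \pi(y)=(y,y^{-1}).\tag{10}$$

*Step 4: the interaction coefficient.* Put $y_i=Y(p_i)$. In the two cases, $B_0(p_1+p_2+p_3)$ equals $\prod_{i<j}(y_i+y_j)$ multiplied by $3$ and by $(y_1y_2y_3)^{-1}$ respectively. So (8) becomes

$$c_{12}c_{13}=(-1)^{k+1}\Big(\frac{y_1-y_2}{y_1+y_2}\Big)^k\Big(\frac{y_1-y_3}{y_1+y_3}\Big)^k .$$

Taking $p_3=p_2$ gives, for a constant $\varepsilon$,

$$c_{12}=\varepsilon\Big(\frac{y_1-y_2}{y_1+y_2}\Big)^k.\tag{11}$$

Since $c_{21}=-c_{12}$, the integer $k$ is odd, and then $\varepsilon=\pm1$. Adding the same $v\in K$ to $p_1$ and $p_2$ in (11) gives $A(p_1+p_2+2v)=A(p_1+p_2)$. So $A$ is a polynomial in $Y,T$.

Conversely, (10) and (11) with $k$ odd imply (8). The other equations for three solitons are (5), $A(0)=0$ and $B(\pm p_i)=0$, and they all hold. We have proved the following.

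**Proposition 1.** *Property $(S_3)$ holds if and only if $B=\mathrm{const}\cdot B_0^k$ with $B_0$ as in (10) and $k$ odd, and $A=A(Y,T)$ satisfies (11) with $\varepsilon=\pm1$.*

### B. The higher conditions

From now on we assume $(S_3)$. For a polynomial $P(Y,T)$, define the alternating Laurent polynomial

$$H_n[P]=P(p_1+\dots+p_n)\,\Delta_n^k,\qquad \Delta_n=\prod_{1\le i<j\le n}(y_i-y_j).$$

The *charge* of a monomial $y_1^{l_1}\cdots y_n^{l_n}$ is the number of even $l_i$ minus the number of odd $l_i$. In these terms, (11) says that $H_2[A]$ has no monomial of charge $2\varepsilon$.

Consider the coefficient of $e^{2\varphi_M+\varphi_Q}$, where $M\cap Q=\emptyset$ and $|Q|=n$. It occurs in (1a) for odd $n$ and in (1b) for even $n$. Accordingly, let $P=B$ or $P=A$. The coefficient is a sum, over splittings $Q=I\sqcup L$, of the terms

$$P(p_I-p_L)\,\mathcal S^\nu\tau_{M\cup I}\cdot\tau_{M\cup L},$$

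with $\nu=\mu$ in (1a) and $\nu=1$ in (1b).

Label $M$ first. By (6) and Lemma 1, this sum is, up to a common factor, the sum for $M=\emptyset$ with $(g,\omega)$ replaced by another admissible pair. If $|M|$ is odd, the roles of $I$ and $L$ in (1a) are exchanged. This costs only an overall sign, since $B$ is even or odd. We may therefore take $M=\emptyset$ and $Q=\{1,\dots,n\}$, provided that we allow any admissible pair.

Let $\sigma_i=1$ on $I$ and $\sigma_i=-1$ on $L$, and write $e_Ie_L=\mathrm{sgn}(I,L)e_Q$. From (11) and $\sigma_iy_i-\sigma_jy_j=\sigma_i(y_i-\sigma_i\sigma_jy_j)$ we obtain

$$P(p_I-p_L)\,c_Ic_L=C_n\,\varepsilon^{|I||L|}(-1)^{\binom{|L|}2}\mathrm{sgn}(I,L)\,H_n[P](\sigma y),$$

where $C_n=\varepsilon^{\binom n2}\prod_{i<j}(y_i+y_j)^{-k}$.

Decompose $H_n[P]=\sum_JH_J$, where $H_J$ is odd in $y_j$ for $j\in J$ and even in the other variables. Then $H_J(\sigma y)=(-1)^{|J\cap L|}H_J(y)$. For fixed $J$, let a bar denote the substitution $e_j\to-e_j$, $j\in J$. We have

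$$\sum_L(-1)^{\binom{|L|}2+|J\cap L|}\,\Omega_Le_L=(1+\bar g)e^{-\bar\omega}.$$

Admissibility gives $(e^{\pm\omega})'=\pm g'g\,e^{\pm\omega}$ and $(ge^{\pm\omega})'=g'e^{\pm\omega}$, and the same holds with bars. Our coefficient, multiplied by $\zeta$ when $\nu=1$, is therefore

$$C_n\sum_JH_J\,\big[\Lambda\,e^{\omega-\bar\omega}\big]_{e_Q},\tag{12}$$

where the bracket extracts the coefficient of $e_Q$, and

$$\Lambda=\begin{cases}g&\text{in (1a) with }\mu=0,\\ g'-\bar g'g\bar g&\text{in (1a) with }\mu=1,\\ g'g+\bar g'\bar g+\varepsilon(g'\bar g-g\bar g')=(g+\varepsilon\bar g)'(g+\varepsilon\bar g)&\text{in (1b).}\end{cases}$$

Give $e_j$ the charge $-1$ for $j\in J$ and $+1$ otherwise, so that $e_Q$ has the same charge as $H_J$. The forms $\omega-\bar\omega$ and $g\bar g$ have charge $0$, and $g+\varepsilon\bar g$ has charge $\varepsilon$. Hence only the $H_J$ of charge $\pm1$ contribute to (1a), and only those of charge $2\varepsilon$ contribute to (1b).

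For $n=4$ and the original pair (3), there is a converse. The monomials of $H_4[A]$ have odd total degree, hence charge $\pm2$. A set $J$ of charge $2\varepsilon$ is specified by its single index $l$ of charge $-\varepsilon$. Its bracket in (12) is $8\zeta\Theta_l$, where

$$\Theta_l=\sum_{m\ne l}\omega_{ml}\,s_{ij},\qquad (m,l,i,j)\text{ an even permutation of }(1,2,3,4).$$

At $\kappa_1=\dots=\kappa_4=1$, the coefficient of $\chi_1\chi_2\chi_3\,g_1g_2g_3g_4$ in $\sum_l\lambda_l\Theta_l$ is $-2(\lambda_1+\lambda_2+\lambda_3)$. The other three triples give the analogous sums, up to sign. These four sums vanish only for $\lambda=0$, so the $\Theta_l$ are generically independent. This proves the next lemma.

**Lemma 2.** *Assume $(S_3)$.*

*(a) Suppose that $H_n[B]$ has no monomial of charge $\pm1$ for any odd $n$, and that $H_n[A]$ has none of charge $2\varepsilon$ for any even $n$. Then $(S_N)$ holds for all $N$.*

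*(b) If $(S_4)$ holds, then every monomial of $H_4[A]$ has charge $-2\varepsilon$.*

## V. Results and discussion

### A. Repeated factors

Assume $(S_4)$. Fix generic $y_1,y_2$ and put $H(u,v)=H_4[A](y_1,y_2,u,v)$. By Lemma 2(b), $H$ has no part even in both $u,v$ if $\varepsilon=1$, and no part odd in both if $\varepsilon=-1$. Thus

$$H(u,-v)+H(-u,v)=-\varepsilon\,[H(u,v)+H(-u,-v)].$$

The right side is divisible by $(u-v)^k$. Put $\delta=\pi(y_1)+\pi(y_2)$ and $\rho(u)=\prod_{i=1,2}\big(\frac{y_i-u}{y_i+u}\big)^k$. After removing common factors on the left, we find

$$A\big(\delta+\pi(u)-\pi(v)\big)\rho(u)-A\big(\delta-\pi(u)+\pi(v)\big)\rho(v)=O\big((u-v)^k\big).$$

If $k>1$, the term of first order gives

$$A(\delta)\,\dot\rho(u)/\rho(u)=-2\,\nabla A(\delta)\cdot\dot\pi(u).$$

The left side has a pole at $u=y_1\neq0$, while the right side is a Laurent polynomial in $u$. This is impossible, so $k=1$.

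For the rest of the classification we take $k=1$. Write $[l_1,\dots,l_n]=\det(y_i^{l_j})$. All monomials of such an alternant have the same charge.

Let $R_n$ be the part of $H_n[A]$ of charge $2\varepsilon$ for even $n$, and of charge $1-2\varepsilon$ for odd $n$. Under the substitution $y_{n-1}=-y_n=u$, the monomials of $H_n[A]$ whose last two exponents have equal parity cancel in pairs, by antisymmetry. For the other monomials, the last two variables contribute nothing to the charge. Therefore

$$R_n\big|_{y_{n-1}=-y_n=u}=2u\prod_{i\le n-2}(y_i^2-u^2)\;R_{n-2}.\tag{13}$$

### B. The cubic dispersion relation

Let $B=Y^3+T$. The polynomial $(\sum y_i)^3-\sum y_i^3$ is three times the Schur polynomial $s_{(2,1)}$ [15]. So $H_1[B]=0$ and, for $n\ge2$,

$$H_n[B]=3\,[n+1,\,n-1,\,n-3,\,n-4,\dots,0].$$

This has charge $3$ for odd $n$ and charge $-2$ for even $n$. The hypothesis on $B$ in Lemma 2(a) therefore holds. Moreover, family (I), with $\varepsilon=1$, has $(S_N)$ for all $N$.

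Setting $y_n=0$ turns $H_n$ into $y_1\cdots y_{n-1}H_{n-1}$. A monomial of charge $q$ in $H_{n-1}$ corresponds to one of charge $1-q$ in $H_n$. Hence

$$R_n\big|_{y_n=0}=y_1\cdots y_{n-1}R_{n-1}.\tag{14}$$

In particular, $(S_4)$ implies $R_4=R_3=R_2=0$.

*The case $\varepsilon=1$.* The monomials of $H_3[A]$ have even total degree, hence charge $3$ or $-1$. So $R_3=0$ means that $H_3[A]$ is even in each variable. The same is true of $H_3[B]$. Thus $A/B$ takes equal values at $p_1+p_2+p_3$ and $p_1+p_2-p_3$. It is then invariant under translation by the dense set $2(V+V)$, so it is constant. This is family (I).

*The case $\varepsilon=-1$: necessity.* The conditions are linear in $A$ and respect the degree in the $y_i$. We may therefore take $A$ homogeneous of odd weight $w=2h+1$:

$$A=\sum_{0\le 3j\le w}\gamma_jY^{w-3j}U^j .$$

At $p_1+p_2$ we have $Y=a$ and $U=ab^2$, where $a=y_1+y_2$ and $b=y_1-y_2$. Put $Z_j=a^{w-2j}b^{2j+1}$. The map $y_2\to-y_2$ exchanges $Z_j$ and $Z_{h-j}$. Since $H_2[A]=\sum\gamma_jZ_j$, the condition $R_2=0$ reads

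$$\gamma_j=\gamma_{h-j}.\tag{15}$$

The coefficient of $y_3^2$ in $H_3[A]$ is $b\big(A-aA_Y+\tfrac18(a^2-b^2)A_{YY}\big)$. The derivatives are taken at fixed $T$, so $U_Y=-Y^2$. With $m=w-3j$, eight times this coefficient is

$$\begin{aligned}\sum_j\beta_jZ_j:=\sum_j\gamma_j\Big\{&j(j-1)Z_{j-2}+j(7-2m-j)Z_{j-1}\\&+\big[(m-1)(m-8)+2j(m+1)\big]Z_j-m(m-1)Z_{j+1}\Big\}.\end{aligned}$$

Now $R_3$ is the part of $H_3[A]$ which is even in all variables. Its coefficient of $y_3^2$ vanishes if and only if

$$\beta_j+\beta_{h-j}=0\quad\text{for all }j.\tag{16}$$

Let $j_0$ be the least index with $\gamma_{j_0}\ne0$. By (15) the greatest is $h-j_0$, so $\beta_{h-j_0+2}=0$. Then (16) gives $0=\beta_{j_0-2}=j_0(j_0-1)\gamma_{j_0}$, so $j_0\le1$.

The inequalities $j_0\le h-j_0\le w/3$ give $2j_0\le h\le3j_0+1$. Up to constants, the candidates for $h=0,\dots,4$ are thus

$$Y,\qquad Y^3+U,\qquad Y^2U,\qquad Y^4U+YU^2,\qquad Y^6U+\gamma Y^3U^2+U^3 .$$

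For the last one,

$$(\beta_0,\dots,\beta_4)=(2\gamma-6,\ 10-2\gamma,\ 6\gamma-18,\ 14-6\gamma,\ 0),$$

and (16) holds exactly when $\gamma=3$. This is family (II).

*The case $\varepsilon=-1$: sufficiency.* Take one of these five polynomials, so that $w\le9$. By (15), $R_2=0$.

The polynomial $R_3$ is alternating and even in each variable, and it vanishes at $y_3=0$ by (14). So it is divisible by $(y_1y_2y_3)^2\prod_{i<j}(y_i^2-y_j^2)$, which has degree $12$. Since $R_3$ is homogeneous of degree $w+3$, it vanishes for $w\le7$. For $w=9$ it is a constant multiple of this product, and (16) forces the constant to be zero.

Let $n\ge4$ and suppose that $R_{n-1}=R_{n-2}=0$. By (13), (14) and antisymmetry, $R_n$ is divisible by $\prod_iy_i\prod_{i<j}(y_i^2-y_j^2)$, which has degree $n^2$. But $R_n$ is homogeneous of degree $w+\binom n2<n^2$. Hence $R_n=0$ for all $n$, and Lemma 2(a) applies to every member of family (II).

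### C. The hyperbolic dispersion relation

Let $B=YT-1$. Here $Y$ and $T$ act on alternants as multiplication by $\sum y_i$ and $\sum y_i^{-1}$. They respectively raise or lower one exponent by $1$ in all possible ways, and terms with two equal exponents drop out.

It follows that $H_1[B]=0$ and $H_n[B]=[n,n-2,n-3,\dots,1,-1]$ for $n\ge2$. For odd $n$ this has charge $-3$, so the hypothesis on $B$ in Lemma 2(a) holds. Exchanging $Y$ and $T$ replaces $y$ by $1/y$ and $\varepsilon$ by $-\varepsilon$. We may therefore assume $\varepsilon=-1$.

*Sufficiency.* Let $j\in\{0,2,4\}$ and let $n\ge6$ be even. Then $T^j\Delta_n$ is a sum over the partitions $\lambda$ of $j$. In the term indexed by $\lambda$, the $i$-th lowest exponent of $\Delta_n$ is lowered by $\lambda_i$. Its coefficient is the number $f^\lambda$ of standard tableaux. The four lowest exponents are as follows:

* for $j=0$: $(3,2,1,0)$;
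* for $j=2$: $(3,2,1,-2)$, $(3,2,0,-1)$;
* for $j=4$: $(3,2,1,-4)$, $(3,2,0,-3)$, $(3,2,-1,-2)$, $(3,1,0,-2)$, $(2,1,0,-1)$.

In every case two are even and two are odd, so $T^j\Delta_n$ has charge $0$.

Multiplication by $Y$ either raises the top exponent from $n-1$ to $n$, which gives charge $2$, or removes a box from $\lambda$. The terms of the second kind add up to $jT^{j-1}\Delta_n$. This follows from the branching identity $\sum_{\lambda\supset\alpha}f^\lambda=jf^\alpha$, valid for every partition $\alpha$ of $j-1$ [15].

So $H_n[YT^j-jT^{j-1}]$ has charge $2$, and $R_n=0$. By (13), also $R_4=R_2=0$. Lemma 2(a) thus applies to every member of family (III).

*Necessity.* Suppose that $H_4[A]$ has charge $2$. We may again take $A$ homogeneous in the $y_i$. Then, up to a constant, $A$ is $Y^mT^{m'}$ plus multiples of $Y^{m-i}T^{m'-i}$ with $i\geq1$, and $m+m'$ is odd.

Only the leading monomial can produce the exponent $-m'$. It produces, with a positive coefficient, every alternant

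$$[l_1,l_2,l_3,-m']\qquad\text{with}\quad l_1>l_2>l_3\ge1,\quad l_1+l_2+l_3=m+6 .$$

All of these must have the same charge. For odd $m\ge3$, the triples $(m+3,2,1)$ and $(m+2,3,1)$ violate this. For even $m\ge6$, the triples $(m+3,2,1)$ and $(m,4,2)$ violate it. So $m\in\{0,1,2,4\}$, and the substitution $y_i\to1/y_i$ gives the same restriction on $m'$.

The alternant $[m+3,2,1,-m']$ has charge $-2$ when $m$ is even. Hence $m=1$ and $m'\in\{0,2,4\}$. Subtracting the solution $YT^{m'}-m'T^{m'-1}$ leaves a solution which does not contain $Y$. It must be zero, since $m=0$ has just been excluded. This is family (III).

### D. The classification

Proposition 1, Lemma 2 and Sections V A–C prove our main result.

**Theorem 1.** *Let $A\ne0$ be an odd polynomial and $B\neq0$ a polynomial on $\mathbb C^d$. Let $\mu\in\{0,1\}$, and let $V$ be a curved component of $\{B=0\}$. The following statements are equivalent.*

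1. *System (1) has unconstrained four-super-soliton solutions for generic momenta on $V$.*
2. *It has unconstrained $N$-super-soliton solutions for generic momenta on $V$, for every $N$.*
3. *For some independent linear forms $Y,T$, the pair $(A,B)$ belongs to family (I), (II) or (III) of the table in Section I.*

*The solutions are then given by (2) with*

$$\tau_I=\varepsilon^{\binom{|I|}2}\prod_{i<j,\ i,j\in I}\frac{y_i-y_j}{y_i+y_j}\;\Omega_I ,$$

*where $\varepsilon=1$ in (I), $\varepsilon=-1$ in (II) and (III), and $\Omega_I$ is the Pfaffian defined by (3) and (4).*

**The KdV type.** Take $\mu=1$ and $A=B=\mathcal P$. On a curved component, the eight conditions of [1] hold exactly for $\mathcal P=(Y^3+T)^k$ with $k$ odd. Among these, only $k=1$ gives four solitons, and it then gives all $N$. The position of the supersymmetry direction $x$ relative to $Y,T$ is free, so this case includes the SUSY KdV and Boiti–Leon–Manna–Pempinelli equations discussed in [1].

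**The mKdV and sine-Gordon types.** In family (II), the choice $\mu=0$, $A=Y=\mathcal D_x$, $T=\mathcal D_t$ is the bilinear SUSY mKdV equation of [11] for the functions $F\pm iG$. In family (III), the choice $\mu=0$, $A=Y=\mathcal D_t$, $T=\mathcal D_x$ reduces in the bosonic limit to the bilinear sine-Gordon system, after $G\to iG$.

To our knowledge, the higher members of both families are new as supersymmetric systems. The five polynomials of (II) have appeared in a different role: multiplied by $Y^3+T$, they span a family of classical KdV-type symbols found by Shi [4, Theorem 9.19].

**Three solitons are not enough.** The pair $B=Y^3+T$, $A=Y^3U^2$ satisfies (15), so it has $(S_3)$. It is not in the table, so it fails $(S_4)$. The three-soliton test is thus insufficient even when $B$ is irreducible, in contrast with the classical scalar result of [6].

**Moving the super-derivative.** One may also keep $\mathcal S$ in (1a) and drop it from (1b), with $A$ even. The analogue of (5) then gives $\tau_I=c_I\prod_{i\in I}g_i$. The coefficients of $\chi_1,\chi_2,\chi_3$ in (1a) give (8) with a minus sign between its two terms. Steps 1–3 are unchanged. In Step 4 we now have $c_{21}=c_{12}$, so $k$ is even. This variant therefore has no three-super-soliton solutions unless $B$ is a perfect square.

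### E. The complex type

Consider finally

$$\mathcal S^\mu B(\mathcal D)\,G\cdot F=0,\qquad \mathcal S^\nu A(\mathcal D)F\cdot F=\mathcal S^\nu C(\mathcal D)\,G\cdot G^*,\tag{17}$$

with even superfields and nonzero polynomials $A,B,C$. Here $\mu,\nu\in\{0,1\}$ are not both zero, and $A(-p)=(-1)^\nu A(p)$.

A two-super-soliton solution involves $g_1,g_2$, with momenta on a curved component $V$ of $\{B=0\}$, and their conjugates $g_3,g_4$. The four odd parameters are independent, and the momenta are Zariski dense in $V^2\times(V^*)^2$. Dropping the terms which contain $g_4$, Hirota's ansatz reads

$$F=1+\tau_{13}+\tau_{23},\qquad G=g_1+g_2+\tau_{123},\qquad G^*=g_3 .$$

The second equation of (17) gives, for $i=1,2$,

$$2A(p_i+p_3)\,\mathcal S^\nu\tau_{i3}\cdot1=C(p_i-p_3)\,\mathcal S^\nu g_i\cdot g_3,$$

$$2A(p_1-p_2)\,\mathcal S^\nu\tau_{13}\cdot\tau_{23}=C(p_1+p_2)\,\mathcal S^\nu\tau_{123}\cdot g_3 .$$

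If $\nu=1$, Lemma 1 shows that $\tau_{i3}$ and $\tau_{123}$ are nonzero numerical multiples of $\omega_{i3}$ and $\Omega_{123}$. Expand the first equation of (17) as in (7). Since $G$ does not contain $g_3$, the superfield $\mathcal S^\mu g_3\cdot\omega_{12}$ arises only from $\tau_{123}$. Its coefficient is a nonzero multiple of $B(p_1+p_2+p_3)$, which is generically nonzero.

If $\nu=0$, then $\mu=1$, and each $\tau_I$ is a nonzero numerical multiple of $\prod_{i\in I}g_i$. The first equation requires

$$t_0(\chi_1+\chi_2+\chi_3)+t_1(\chi_1-\chi_2-\chi_3)+t_2(\chi_2-\chi_1-\chi_3)=0$$

for some numbers $t_i$ with $t_0\ne0$. Adding the coefficients of $\chi_1$ and $\chi_2$ gives $t_0=0$, a contradiction. We conclude as follows.

**Proposition 2.** *No system (17) has unconstrained two-super-soliton solutions for generic momenta on a curved component.*

## VI. Conclusion

We have determined all systems (1) which are Hirota integrable on a curved branch of the dispersion relation, in any degree and any dimension. The three-soliton condition forces the branch to be a cylinder over a cubic graph or a hyperbola. The four-soliton condition then leaves spaces of polynomials $A$ of dimensions one, five and three, and implies all higher conditions. Together with Proposition 2, this completes the classification of [1] for curved dispersion, and answers its question on the other three types for the systems (1) and (17).

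Some cases lie outside this work. We have not treated dispersion relations made only of hyperplanes, additional solitons of (1) with $G=0$, or the perfect-square variant of Section V D. Systems with fermionic $\tau$-functions or with several Grassmann variables also remain to be classified.

## Data Availability

This work uses no data and no computer calculation.
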